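\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\eps}{\epsilon}
\newcommand{\Dw}{{\cal D}}
\begin{document}
\title{THE HOPFIELD LIMIT OF A SITE-DISORDERED MAGNET IN FINITE DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ising spins occupy a random fraction $c$ of the sites of $\Z^d$. Their couplings are deterministic, with a Fourier transform that is constant on a thin spherical shell. Replica field theory predicts that for $c\to0$, at a fixed number $\alpha$ of modes per spin, this magnet has the spin glass free energy of the Hopfield model. We treat the problem rigorously for $d\ge2$, taking the thermodynamic limit first.

The prediction is always an upper bound on the free energy. It is exact at all temperatures if $\alpha>(\pi/2-1)^2\approx0.326$. It is exact at all $\alpha$ if $T\ge1$, in units where the predicted glass temperature is $1+\sqrt\alpha$. For every $T<1$ it fails at small $\alpha$, where a spin density wave has a lower free energy.
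\end{abstract}
\maketitle

\section{Introduction}

Alloys such as CuMn and AuFe contain no independent random bonds. Their magnetic atoms sit at random sites, and the exchange between two atoms is a fixed, oscillating function of their separation.

Theory has mostly followed Edwards and Anderson \cite{EA} in drawing the bonds independently. For such models the Parisi free energy is proved in mean field \cite{Tal}, in the Kac limit \cite{FT}, and in large dimension \cite{EAd}.

Nieuwenhuizen and van Duin \cite{NvD}, extending \cite{N93}, treated site disorder itself by a replica field theory; see also Dean and Lancaster \cite{DL}. For couplings confined to a thin shell in Fourier space, they argued that the Gaussian approximation becomes exact at low concentration, in any fixed dimension. The outcome is the spin glass free energy of the Hopfield model \cite{AGS}. They also asked how one could decide between a spin glass and a spin density wave.

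The Hopfield model has recently been solved at finite load \cite{CCM,BD,Ali}. The work closest to ours is that of Ali {\it et al.} \cite{Ali}, who reduce binary patterns to Gaussian patterns plus random fields. They use patterns with independent entries, and their model has no geometry. The Kac--Hopfield limit was treated for vanishing load \cite{BGP}.

The magnet differs in two respects. Its patterns are the plane waves $e^{ik\cdot x}$, so all entries belonging to one spin are functions of its position. Moreover, the system is infinitely larger than the interaction range, so the order parameter may vary in space. We overcome both difficulties. This proves the prediction of \cite{NvD} in an explicit region that includes zero temperature, and disproves it in another.

Section II gives the model and the result, and section III reduces the problem to a finite box. In section IV the plane waves are replaced by Gaussian amplitudes and one condensed wave. Section V solves the resulting model. The condensate is excluded at large load in section VI, and spin density waves are treated in section VII. Section VIII is a summary.

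\section{Thermodynamics of the shell model}

Fix $d\ge2$, $0<k_0<\pi$ and $\alpha>0$. Each site of a periodic cube with $V=L^d$ sites is occupied ($c_x=1$) independently with probability $c$. The Hamiltonian is
\begin{equation}
{\cal H}=-\frac12\sum_{x,y}J(x-y)c_xc_ys_xs_y,\qquad
J(x)=\frac1{cV}\sum_{k\in{\cal K}}e^{ik\cdot x}.
\end{equation}
Here ${\cal K}$ consists of the $k\in(2\pi/L)\Z^d$ in the shell $k_0\le|k|\le k_0+\delta$. The width $\delta$ is chosen so that the shell has volume $(2\pi)^d\alpha c$; thus $\delta$ is of order $c$. This is the model of \cite{NvD}, in units $cJ_0=1$.

With $\beta=1/T$, the pressure $P=(cV)^{-1}\E\ln Z$ is $-\beta$ times the free energy per spin. We put
\begin{equation}
\underline P=\liminf_{c\to0}\liminf_{L\to\infty}P,\qquad
\overline P=\limsup_{c\to0}\limsup_{L\to\infty}P .
\end{equation}

The replica free energy found in \cite{NvD} is that of the Hopfield model with Gaussian patterns. In that model $J_{ij}=g_i\cdot g_j/N$, with $N$ independent standard Gaussian vectors in $\R^M$ and $M/N\to\alpha$. Its limiting pressure is \cite{CCM,Ali}
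\begin{equation}\label{PH}
P_H=\ln2+\sup_{\rho>0}\inf_\zeta\Big\{\Phi(0,0)+\frac\alpha2\Big[1+\ln\rho-\rho+
\int_0^1\Big(\frac1{\int_x^1\zeta([0,t])dt}-\frac1{1-x}\Big)dx\Big]\Big\}.
\end{equation}
The infimum is over probability measures with compact support in $[0,1)$. The function $\Phi$ solves $-\partial_t\Phi=\frac12\alpha\beta\rho\,(\Phi''+\zeta([0,t])\Phi'^2)$ with $\Phi(1,x)=\ln\cosh x$.

\medskip\noindent{\bf Theorem.} {\it Let $d\ge2$.

(a) For all $\alpha,\beta>0$ one has $\underline P\ge P_H$.

(b) If $\beta\le1$ or $\alpha>(\pi/2-1)^2$, then $\underline P=\overline P=P_H$.

(c) For each $\beta>1$ one has $\underline P>P_H$ for all sufficiently small $\alpha$. For each $\alpha<(4-\pi)^2/2\pi^3\approx0.0119$ this holds for all sufficiently large $\beta$.}
\medskip

Below, $C$ denotes constants depending only on $d,k_0,\alpha,\beta$. Angular brackets denote Gibbs averages, and $\E_x$ is the average over a uniform site.

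\section{Reduction to a finite box}

Let $M=|{\cal K}|$. We identify $\R^M$ with the real trigonometric polynomials with frequencies in ${\cal K}$, normed by $|w|^2=\E_xw(x)^2$. Define $\xi(x)$ by $w(x)=\xi(x)\cdot w$. Then
\begin{equation}
\E_x\xi\xi^\top=I,\qquad|\xi|^2=M,\qquad J(x-y)=\xi(x)\cdot\xi(y)/cV .
\end{equation}
Consider first $N\approx cV$ independent uniform positions $x_i$, and write $\xi_i=\xi(x_i)$. With $\phi=\ln2\cosh$,
\begin{equation}\label{HS}
Z=\sum_s\exp\frac\beta{2N}\Big|\sum_is_i\xi_i\Big|^2=\int\Dw w\,\exp\sum_i\phi(\xi_i\cdot w),
\end{equation}
where $\Dw w$ is the centered Gaussian measure with covariance $\beta I/N$.

\subsubsection{Small sets of spins}

The following estimate uses decoupling, as in \cite{RV}. Let $W_\eps$ be the maximum of $N^{-1}|\sum_it_i\xi_i|$ over $t\in\{0,\pm1\}^N$ with at most $\eps N$ nonzero entries.

\medskip\noindent{\bf Lemma 1.} {\it For any i.i.d.\ vectors with $\E\xi\xi^\top\le I$ and $\E|\xi|^4\le CN^2$, one has $\E W_1^4\le C$ and $\E W_\eps^2\le C\sqrt\eps$.}
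\medskip

We have $NW_1=\sup_{|w|\le1}\sum_i|\xi_i\cdot w|$. Symmetrization and contraction \cite{LT} give $\|NW_1\|_4\le N+4\|\sum_i\varepsilon_i\xi_i\|_4\le CN$, with independent signs $\varepsilon_i$.

In $|\sum t_i\xi_i|^2$ the diagonal terms are at most $(\eps N\sum|\xi_i|^4)^{1/2}$, with mean at most $C\sqrt\eps N^2$. The remaining terms equal four times the average, over index sets $I$, of $\sum_{i\in I}t_i\xi_i\cdot y_t$, where $y_t=\sum_{j\notin I}t_j\xi_j$. With $\lambda=N/\sqrt\eps$, this sum is at most
\[
\eps N\lambda+\sum_{i\in I}(|\xi_i\cdot y_t|-\lambda)_+ .
\]
Condition on the $\xi_j$ with $j\notin I$. For fixed $t$ the last sum has mean at most $N|y_t|^2/4\lambda$, and $|y_t|\le NW_1$. By symmetrization and contraction, maximizing over $t$ adds at most $2\E\max_tb\cdot y_t$, where $b=\sum_{i\in I}\varepsilon_i\xi_i$. Finally
\[
\E\max_tb\cdot y_t\le\Big(\eps N\sum_{j\notin I}\E(b\cdot\xi_j)^2\Big)^{1/2}\le C\sqrt\eps N^2 .
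\]
This proves the lemma. It has three consequences.

(i) {\it Deleting spins.} Removing any $\eps N$ spins changes $N^{-1}\ln Z$ by at most $\eps\ln2+\beta W_1W_\eps$. Hence removing a fraction with small mean changes the pressure little.

Independent site occupation arises from a Poisson sample of intensity $-\ln(1-c)$ by removing repeated points, whose mean fraction is $O(c)$. We may therefore pass freely between occupied sites and independent positions, and change $N$ by $o(N)$. Since deleting spins changes the load, $P_H$ is continuous in $\alpha$.

(ii) {\it Truncating $\phi$.} Put $\phi_K(t)=\phi(\min(|t|,K))$. For $|w|\le R$, at most $NRW_1/K$ indices have $|\xi_i\cdot w|>K$. Thus
\[
N^{-1}\sum_i(\phi-\phi_K)(\xi_i\cdot w)\le RW_\eps+RW_11\{RW_1>\eps K\}.
\]
The mean of the right side is small if $\eps$ is small and $K$ is then taken large.

(iii) {\it Bounding $w$.} The region $|w|>R$ contributes at most $2^{N+M/2}\exp N(2\beta W_1^2-R^2/8\beta)$ to (\ref{HS}). For large $R$ this is below one unless $W_1>R/5\beta$, while the ball contributes at least one. On the exceptional event use $\ln Z\le N(\ln2+\beta W_1^2/2)$ and $\E W_1^4\le C$. So restricting to a large ball changes the pressure little.

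\subsubsection{Cutting the system}

Replace the indicator of the shell by an even multiplier $0\le j(k)\le1$, and call the pressure $P_L(j)$. It increases with $j$. Adding a multiplier $0\le e\le t$ with $\sum_ke(k)\le CtN$ raises it by at most $Ct$, by Lemma 1 applied to $e/t$.

Let ${\cal S}_u$ be the shell widened by $u\delta$ on both sides, and fix a small $t>0$. Choose a Fej\'er kernel of order $n\approx C/t^2\delta$ whose mass outside $|k|\le t\delta$ is at most $t$. Let $j$ be its convolution with the indicator of ${\cal S}_u$, where $u=\pm t$.

Then $j\ge1-t$ on ${\cal S}_{u-t}$ and $j\le t$ outside ${\cal S}_{u+t}$. For $L>2n$, the sum of $j$ over the dual lattice is exactly $V{\rm vol}({\cal S}_u)/(2\pi)^d$. Its sum outside ${\cal S}_{u+t}$ is therefore at most $CtN$. It follows that
\begin{equation}\label{sand}
P_L({\cal S}_{u-t})-Ct\le P_L(j)\le P_L({\cal S}_{u+t})+Ct .
\end{equation}

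The coupling belonging to $j$ has range $n$. Divide a large torus into boxes of side $L'\gg n$ and delete the spins within distance $n$ of their boundaries. The boxes decouple, and each is a torus of side $L'$ with the same layer deleted. By (i), $P_L(j)-P_{L'}(j)$ is small when $n/L'$, $L'/L$ and $c$ are small.

Together with (\ref{sand}), this brackets $P_L({\cal S}_0)$ between $P_{L'}({\cal S}_{-2t})$ and $P_{L'}({\cal S}_{2t})$, up to small errors. By continuity of $P_H$, it suffices to prove (a) and (b) in the regime
\begin{equation}
c\to0,\qquad\delta L/2\pi\to\ell ,
\end{equation}
with errors that vanish as the constant $\ell$ becomes large. The inner radius of the shell need only tend to $k_0$. In this regime $M/N=\alpha+O(1/\ell)$, and $N\asymp c^{1-d}\to\infty$.

\section{Gaussian amplitudes and a condensate}

\subsubsection{Tiling the shell}

In terms of $n=Lk/2\pi\in\Z^d$, the shell has thickness $\ell+o(1)$ and radius $n_0\to\infty$. Consider the sector where $n_j=\max_i|n_i|$, and divide the other $d-1$ coordinates into cubes of side $\ell^4$. Discard the columns over cubes that meet the sector boundary; they contain $o(M)$ points.

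Above each remaining cube the shell consists of intervals in the direction $j$. Their lengths are at least $\ell-2$ and differ by at most two. Shorten them to a common length $H$, and call the resulting set a tile ${\cal T}$. Opposite sectors are tiled by reflection. Up to translation, the number of tile shapes is bounded in terms of $\ell$.

Next divide the torus into $D$ equal cubic cells, where $D$ is large depending on $\ell$. Put $m=N/D$, and let $a(x)$ be the cell containing $x$. We choose $L$ and $N$ to have the required divisibility.

For each shape, retain a multiple of $m$ pairs $\{{\cal T},-{\cal T}\}$, discarding fewer than $m$ pairs. Altogether a fraction $O(1/\ell)$ of the modes has been discarded. The retained modes span $\R^{m\times r}$, that is, $m$ copies of a batch of real dimension $r$. Only finitely many batches are possible, so we may take the batch to be independent of $c$. We write
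\begin{equation}
\alpha'=r/D=\alpha+O(1/\ell).
\end{equation}

Let $w_{\cal T}$ be the part of $w$ with frequencies in ${\cal T}$, and put $y=x/L$. A pair of tiles carries the space ${\mathbb C}^{\cal T}$, with coordinates $\sqrt2\hat w$. Let $\Pi_{\cal T}(y)$ be the projector on the complex line through $(e^{-2\pi in\cdot y})_{n\in{\cal T}}$. It has real rank two and depends only on the shape. Summing over all retained tiles,
\begin{equation}
\sum_{\cal T}|w_{\cal T}(x)|^2=w\cdot(I_m\otimes C(y))w,\qquad
C(y)=\bigoplus_{\rm batch}|{\cal T}|\,\Pi_{\cal T}(y).
\end{equation}
Let $C_a$ be the continuum average of $C(y)$ over cell $a$, so that $D^{-1}\sum_aC_a=I_r$. Put $\Sigma_a=I_m\otimes C_a$, extended by zero on the discarded modes, and abbreviate $\Sigma=\Sigma_{a(x)}$. Then $\E_x\Sigma\le I$, $\|\Sigma\|\le D$ and $\tr\Sigma\le M$.

We need two properties of the tiles. The first is an exact sampling formula. Let $\Lambda_{\cal T}$ be the group of $y'$ modulo $\Z^d$ with $Hy'_j\in\Z$ and $\ell^4y'_i\in\Z$ for $i\ne j$. It has $|{\cal T}|$ elements.

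For $y'\neq0$ in this group, $\sum_{n\in{\cal T}}e^{2\pi in\cdot y'}=0$. Indeed, if $y'_j\ne0$ each interval sums to zero, and otherwise the sum over the cube vanishes. The projectors $\Pi_{\cal T}(y+y')$ are thus mutually orthogonal and add up to the identity. If $p(y)$ equals $p_a$ on cell $a$, then
\begin{equation}\label{sample}
\frac1D\sum_ap_aC_a=\int dy\;\bigoplus_{\rm batch}\ \sum_{y'\in\Lambda_{\cal T}}p(y+y')\,\Pi_{\cal T}(y+y').
\end{equation}

The second property is that, for every complex function with $|F|\le1$ and for small $c$,
\begin{equation}\label{quad}
\big\|\E_xF(x)(\xi\xi^\top-\Sigma)\big\|_{\rm HS}^2\le CM/\ell .
\end{equation}
To see this, replace $C_a$ by $C(x/L)$, which costs at most $M/\ell$ for large $D$. In the Fourier basis the entries are then Fourier coefficients of $F$ at $n-n'$, except that they vanish when $n,n'$ share a retained tile. Each difference modulo $L$ has at most $3^d$ relevant representatives $\kappa$. By Parseval's identity it suffices to show that each $\kappa$ occurs for at most $CM/\ell$ of the other pairs.

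If $|\kappa|\le\ell^3$, one of the two points is discarded or lies within $\ell^3$ of the edge of its cube. This concerns a fraction $O(1/\ell)$ of the shell. If $|\kappa|>\ell^3$, then $2n\cdot\kappa-|\kappa|^2=O(n_0\ell)$ confines $n$ to a slab of width $O(n_0/\ell^2)$. For $d\ge2$ such a slab also contains a fraction $O(1/\ell)$ of the shell. This proves (\ref{quad}).

\subsubsection{The deviations from Gaussian behavior have small entropy}

For $b\in\R^M$ and $\theta\in[0,1]^D$, define
\begin{equation}
Y(b,\theta)=\E_x\,\theta_{a(x)}(i\xi+\Sigma b)e^{i\xi\cdot b},\qquad|Y|\le1+|b|.
\end{equation}
This vector would vanish if $\xi$ were Gaussian with covariance $\Sigma_a$ in each cell. It need not be small, but it takes few values.

\medskip\noindent{\bf Lemma 2.} {\it Fix $R_1,\eps,\eps_1>0$. Take $\ell$ large, then $D$ large, then $c$ small. There is a set ${\cal N}\subset\R^M$ of at most $e^{\eps_1N}$ vectors, of norm at most $1+R_1$, that approximates the real and imaginary parts of every $Y(b,\theta)$ with $|b|\le R_1$ to within $\eps$.}
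\medskip

We adapt the shifting argument behind the dual Sudakov inequality \cite{LT}. A grid for $\theta$ has size independent of $N$, so fix $\theta$. Let $b'=b+\sigma z/\sqrt M$, with $z$ standard Gaussian. Since $|\xi|^2=M$,
\[
e^{\sigma^2/2}\E_zY(b')=Y(b)+\frac{i\sigma^2}M\E_x\theta\,\Sigma\xi\,e^{i\xi\cdot b}.
\]
The last term has norm at most $\sigma^2D/\sqrt M$. The Jacobian of $Y$ is
\[
\E_x\theta e^{i\xi\cdot b}(\Sigma-\xi\xi^\top)+i\,\E_x\theta e^{i\xi\cdot b}(\Sigma b)\xi^\top .
\]
By (\ref{quad}) and Bessel's inequality, its squared Hilbert--Schmidt norm is at most $CM/\ell+2D|b|^2$. The Gaussian Poincar\'e inequality gives, uniformly for $|b|\le R_1$,
\begin{equation}
\E_z|e^{\sigma^2/2}Y(b')-Y(b)|^2\le C\sigma^2e^{\sigma^2}/\ell+o(1).
\end{equation}

Choose $\sigma$ with $MR_1^2/\sigma^2\le\eps_1N/2$. For large $\ell$, the set $E_b=\{b':|e^{\sigma^2/2}Y(b')-Y(b)|<\eps/4\}$ has probability at least $1/2$ under the Gaussian centered at $b$. By Cauchy--Schwarz its probability under the Gaussian centered at zero is at least $\frac14e^{-MR_1^2/\sigma^2}$.

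Values $Y(b)$ that are $\eps/2$ apart give disjoint sets $E_b$. There are thus at most $4e^{\eps_1N/2}$ such values, and a maximal separated family proves the lemma.

\subsubsection{Replacing the spins one by one}

Given the positions, let $g_i$ be independent centered Gaussian vectors with covariances $\Sigma_{a(x_i)}$. For a wave $u\in\R^M$, put
\begin{equation}\label{PG}
P_G(u)=\frac1N\E\ln\int\Dw v\,\exp\sum_i\phi\big(u(x_i)+g_i\cdot v\big).
\end{equation}
The retained part of $v$ has the polar form $\sqrt{\beta/N}\,UQ^{1/2}$, with $U^\top U=mI_r$. Let $P_G^*$ be $P_G(0)$ with the integral restricted to $Q\le\bar\rho I$. The constant $\bar\rho\ge2$ depends only on $\alpha,\beta$ and is fixed in section V.

\medskip\noindent{\bf Lemma 3.} {\it Given $\eps_0>0$, there is an $R$ such that, for $\ell$ large, then $D$ large, then $c$ small,}
\begin{equation}\label{equiv}
P_G^*-\eps_0\le P\le\sup_{|u|\le2R}\Big\{P_G(u)-\frac{|u|^2}{2\beta}\Big\}+\eps_0 .
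\end{equation}

Treating the condensed part as a field is the idea of \cite{Ali}, where that part consists of the large coordinates. Here we find it by the iteration of Frieze and Kannan \cite{FK}. The replacement of samples follows Montanari and Saeed \cite{MS}.

Choose $R$ and $K$ by (iii) and (ii), with $R^2>2\alpha\beta(1+\bar\rho)$. Lemma 1 also applies to the $g_i$, with constants independent of $\ell$ and $D$. The constants $\tau$ and $\eps$ will be chosen below. Take ${\cal N}$ from Lemma 2 with $R_1=3R\tau$.

The test vectors of $u$ are $\pm y$ for $y\in{\cal N}$, the vectors $\pm u$, and the $2^D$ vectors $D^{-1}\sum_a\pm\Sigma_au$. For $|u|\le2R$ their norms are at most $R_2=1+R_1+2R$. Let
\[
{\cal A}(u)=\{v:\ |v|\le R,\ v\cdot y\le\eps\mbox{ for all test vectors $y$ of }u\}.
\]
Given $|w|\le R$, start from $u=0$. As long as $(w-u)\cdot y>\eps$ for some test vector, add $\eps y/R_2^2$ to $u$. Each step lowers $|w-u|^2$ by at least $\eps^2/R_2^2$. The process therefore stops within $n_*=R^2R_2^2/\eps^2$ steps.

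The ball is thus covered by sets $u+{\cal A}(u)$, where $u$ belongs to a deterministic family ${\cal U}$ with
\begin{equation}\label{count}
|u|\le2R,\qquad\ln|{\cal U}|\le(n_*+1)\eps_1N+o(N).
\end{equation}

Take $v^1,\dots,v^n\in{\cal A}(u)$ and real $t_j$ with $\sum|t_j|\le\tau$. Put $\tilde u=(\sum t_j)u$, $\tilde v=\sum t_jv^j$, and
\[
\Psi(t)=\E_x\,\theta^t\,e^{i\xi\cdot(\tilde u+t\tilde v)},\qquad
\theta^t=e^{-(1-t^2)\tilde v\cdot\Sigma\tilde v/2}.
\]
Then $\Psi(1)$ and $\Psi(0)$ are the characteristic functions of $(u(x)+v^j(x))_j$ and $(u(x)+g\cdot v^j)_j$. Differentiation gives
\[
\Psi'(t)=\tilde v\cdot Y(\tilde u+t\tilde v,\theta^t)-\E_x\theta^t(\tilde v\cdot\Sigma\tilde u)e^{i\xi\cdot(\tilde u+t\tilde v)} .
\]
The test vectors were chosen so that
\begin{equation}\label{char}
|\Psi(1)-\Psi(0)|\le2\tau(1+R)\eps+\tau^2\eps .
\end{equation}

Now consider
\[
X_u=\ln\int_{{\cal A}(u)}\Dw v\,\exp\sum_i\phi_K(u(x_i)+\xi_i\cdot v),
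\]
omitting sets of measure zero. Replace $\xi_i\cdot v$ by $g_i\cdot v$, one $i$ at a time. Each step changes $\E X_u$ by the difference between two expressions $\E\ln\langle e^{\phi_K(\cdot)}\rangle$. The Gibbs measure in them is that of the other spins. It is independent of $(x_i,g_i)$ and supported on ${\cal A}(u)$.

Approximate the logarithm on $[1,e^{K+1}]$ by a polynomial. The difference becomes a finite combination of averages of bounded continuous functions of the two vectors compared in (\ref{char}). Their coordinates have second moments at most $9R^2$. By L\'evy's continuity theorem the difference is uniformly small, if $\tau$ is large and $\eps$ is then small. These choices depend only on $K,R,\eps_0$. Hence $\E X_u/N$ is uniformly close to its Gaussian counterpart.

For the upper bound, note that $|u+v|^2\ge|u|^2+|v|^2-2\eps$ on ${\cal A}(u)$. The truncated partition sum over the ball is therefore at most
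\[
\sum_{u\in{\cal U}}\exp\big(X_u-N|u|^2/2\beta+N\eps/\beta\big).
\]
Moving one spin changes $X_u$ by at most $K+1$. The bounded differences inequality gives
\[
\E\max_u(X_u-\E X_u)\le(K+1)\sqrt{N\ln|{\cal U}|}.
\]
By (\ref{count}) this term and $\ln|{\cal U}|$ are small compared with $N$ if $\eps_1$ is small. Removing the truncation and the restriction only increases the Gaussian integral. This proves the upper bound.

For the lower bound, restrict (\ref{HS}) to ${\cal A}(0)\cap\{Q\le\bar\rho I\}$, truncate $\phi$, and make the same replacement. The Gaussian model restricted only by $Q\le\bar\rho I$ is invariant in law under rotations of $U$. In its disorder-averaged Gibbs measure, $U$ is thus Haar distributed given $Q$. The discarded modes keep their Gaussian law.

Concentration on the orthogonal group shows that $|v\cdot y|>\eps$ has probability at most $4\exp(-N\eps^2/CR_2^2)$ for each $y\in{\cal N}$. For small $\eps_1$, the Gibbs weight of ${\cal A}(0)$ tends to one in probability. Both logarithms are $O(KN)$, so this restriction can be dropped. Removing the truncation by (ii) completes the proof.

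\section{Solution of the Gaussian model}

By (i) we may assume that each cell contains exactly $m$ spins. We also allow a random field $\gamma_az_i$ in cell $a$, with independent standard Gaussian $z_i$. At fixed $Q$, the exponent in the partition sum over $s$ and $U$ is a centered Gaussian process with covariance
\begin{equation}\label{cov}
\sum_a(s_a\cdot s_a')\Big(\frac1m\tr\Gamma_aU^\top U'+\gamma_a^2\Big),\qquad
\Gamma_a=\frac\beta DQ^{1/2}C_aQ^{1/2}.
\end{equation}
Here $s_a$ collects the spins of cell $a$. The matrix $U$ is Haar distributed on ${\rm St}_m=\{U:U^\top U=mI_r\}$.

\subsubsection{Results used}

A path is a bounded, right-continuous, nondecreasing map from $[0,1)$ to positive semidefinite matrices. Let ${\mathfrak R}$ be the Ruelle cascade with uniformly distributed overlap $\omega\wedge\omega'$. Let $y(\omega)$ be the Gaussian field with covariance $q(\omega\wedge\omega')$. For a finite measure $\mu$ of compact support, set
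\begin{equation}
f[\mu](q)=\E\ln\iint e^{\sigma\cdot y(\omega)-\sigma\cdot q(1)\sigma/2}\,d\mu(\sigma)\,d{\mathfrak R}(\omega).
\end{equation}
This functional is additive for product measures and block diagonal paths. It is Lipschitz in $L^1$ and differentiable, and $-2\nabla f$ is a path \cite{CHI}.

We use the theorem of Chen, Ho and Issa \cite{CHI} in its Hopf form. Let $\mu$ be a probability measure of compact support. Let ${\sf H}$ be a centered Gaussian process of $n$ vector spins with covariance $n\Xi(\sigma\sigma'^\top/n)$, where $\Xi$ is a polynomial and $\Xi(0)=0$. Then
\begin{equation}\label{CHI}
\lim_n\frac1n\E\ln\int e^{{\sf H}-\frac n2\Xi(\sigma\sigma^\top/n)}d\mu^{\otimes n}
=\max_\nu\Big\{-{\rm Ent}(\nu|\mu)+\inf_p\sup_q\Big[\varphi_\nu(q)+\frac12\int_0^1(\tr pq-\Xi(p))\Big]\Big\}.
\end{equation}
Here $\nu$ runs over probability measures on the support of $\mu$, and $p,q$ run over paths. The function $\varphi_\nu(q)=\inf_h\{f[e^h\nu](q)-\int h\,d\nu\}$, with $h$ bounded, is concave.

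We also use a result of Chen \cite{Chen}. The functionals $f_{r,B}(q)=B^{-1}f[\mbox{Haar on }{\rm St}_B](I_B\otimes q)$ are Lipschitz uniformly in $B$, and converge to a concave limit $f_r$. The logarithms in their definition fluctuate by $O(\sqrt B)$.

One observation will be used twice. Suppose a compact group acts transitively on the configurations, preserving the reference measure and the law of the Hamiltonian. The averaged Gibbs measure is then the reference measure. A set of measure at least $1/2$ has Gibbs weight at least $1/4$ with probability at least $1/3$. By concentration, restricting to it does not change the limiting pressure.

As a first application,
\begin{equation}\label{add}
f_r(q)=\sum_{j=1}^rf_1(q_j)
\end{equation}
if $q$ is diagonal in a fixed orthonormal basis, with entries $q_j$. For $r$ independent spherical columns this is additivity. Such a matrix has the form $UX$, with $U$ Haar on ${\rm St}_B$ and independent of the positive factor $X$. The model is invariant under separate rotations of the columns, so we may restrict to $X=I+o(1)$. Replacing $X$ by $I$ changes the covariance by $o(B)$, and Gaussian interpolation gives (\ref{add}).

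\subsubsection{A variational formula}

Let $\mu_\pm$ be uniform on $\{\pm1\}$. For scalar paths define
\begin{equation}
S(p)=\ln2+\sup_q\Big\{f[\mu_\pm](q)+\frac12\int_0^1pq\Big\},\qquad\chi(p)=1-\int_0^1p .
\end{equation}
Since $f[\mu_\pm](q)\ge-\frac12\int q$, we have $S(p)=\infty$ unless $p\le1$. The paths with $p\le1$ form a compact subset of $L^1$, on which $S$ is lower semicontinuous.

\medskip\noindent{\bf Lemma 4.} {\it For the model (\ref{cov}) with arbitrary $\Gamma_a\ge0$,}
\begin{equation}\label{hopf}
\lim_m\frac1m\E\ln Z=\inf_{p_1,\dots,p_D}\Big\{\sum_a\Big[S(p_a)+\frac{\gamma_a^2}2\chi(p_a)+\frac12\tr\Gamma_a\Big]+f_r\Big(\sum_ap_a\Gamma_a\Big)\Big\}.
\end{equation}

As in \cite{Chen}, split $U$ into blocks of $B$ rows and write them in polar form $O_jX_j$. The $O_j$ are independent and Haar on ${\rm St}_B$, they are independent of the $X_j$, and $\E\|X_j-I\|^2=O(1/B)$.

By the observation above, we may restrict to configurations in which the mean of $\|X_j-I\|^2$ over $j$ is $O(1/B)$. The Gaussian coupling matrices have norm $O(\sqrt m)$. Replacing all $X_j$ by $I$ therefore changes the pressure by $O(B^{-1/2})$.

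Combine each $O_j$ with $B$ Ising spins from every cell into one vector spin, with law $\mu$. Then (\ref{CHI}) applies. Sign changes, permutations within a cell, and rotations of $O_j$ form a group that acts transitively on this spin. The law of the Hamiltonian is invariant under independent group elements at all $j$.

The averaged Gibbs measure is thus $\mu^{\otimes n}$. By Jensen's inequality, replacing $\mu$ by $e^h\mu$ raises the left side of (\ref{CHI}) by at most $\ln\int e^hd\mu$. It raises the right side by at least $\int h\,d\nu$, for any maximizer $\nu$. Taking $h$ small and of either sign gives $\nu=\mu$.

We may next restrict $p$ and $q$ to group-invariant paths. For invariant $p$, averaging $q$ over the group increases the concave bracket. For invariant $q$, the bracket depends only on the average of $p$. These two facts give the two required inequalities.

For invariant $q$, Jensen's inequality gives $\varphi_\mu(q)=f[\mu](q)$. This splits into $DB$ Ising terms and $Bf_{r,B}$, so in particular $f_{r,B}$ is concave. An invariant $p$ consists of scalar paths $p_a$ and an $r\times r$ path $\hat p$. The suprema over the Ising paths produce the $S(p_a)$. The remaining optimization is
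\[
\inf_{\hat p}\sup_{\hat q}\Big\{f_{r,B}(\hat q)+\frac12\int\tr\hat p\Big(\hat q-\sum_ap_a\Gamma_a\Big)\Big\}
=f_{r,B}\Big(\sum_ap_a\Gamma_a\Big).
\]
One inequality follows by taking $\hat q=\sum p_a\Gamma_a$. The other follows from concavity, by taking $\hat p=-2\nabla f_{r,B}$ at that point.

Restoring the constant self-overlap term gives (\ref{hopf}) with $f_{r,B}$ in place of $f_r$. By compactness the limit $B\to\infty$ is uniform in the $p_a$, which proves the lemma.

\subsubsection{Relation to the Hopfield model}

The Wishart matrix $Q$ has large deviation rate $\frac12(\tr Q-\ln\det Q-r)$ at speed $m$. The quantity $m^{-1}\ln Z$ concentrates and is Lipschitz in $Q^{1/2}$, with a constant controlled by the norm of the Gaussian matrices. Laplace's method therefore applies. The pressure per spin is $D^{-1}$ times the supremum over $Q$ of (\ref{hopf}) minus this rate. Define
\begin{equation}
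G(p,\rho)=f_1(\beta\rho p)+\tfrac12(\beta\rho-\rho+\ln\rho+1),\qquad G(p)=\sup_{\rho>0}G(p,\rho).
\end{equation}

For an upper bound, take all $p_a=p$. Since $\sum_a\Gamma_a=\beta Q$, diagonalizing $Q$ and using (\ref{add}) gives
\begin{equation}\label{up}
\mbox{pressure}\le S(p)+\alpha'G(p)+\frac{\chi(p)}{2D}\sum_a\gamma_a^2 .
\end{equation}
Only the relation $D^{-1}\sum C_a=I$ has been used.

For a lower bound, take $Q=\rho I$ and $\gamma_a=\gamma$. The integrand in (\ref{sample}) is diagonal in a basis that does not depend on the $p_a$. Concavity of $f_r$ and (\ref{add}) yield
\begin{equation}\label{BL}
f_r\Big(\frac{\beta\rho}D\sum_ap_aC_a\Big)\ge\frac rD\sum_af_1(\beta\rho p_a).
\end{equation}
This inequality of Berezin--Lieb type shows that spatial variation of the order parameter cannot lower the infimum. It plays the role of the balanced reductions in \cite{BS,CIM}, here for noncommuting matrices $C_a$. The cells now separate in (\ref{hopf}), and
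\begin{equation}\label{low}
\mbox{pressure}\ge A(\rho)\equiv\min_p\Big\{S(p)+\frac{\gamma^2}2\chi(p)+\alpha'G(p,\rho)\Big\}.
\end{equation}

Both bounds also apply when all $C_a=I$. That is the Hopfield model at load $\alpha'$ in a Gaussian field of strength $\gamma$, whose pressure we call $P_H(\gamma)$. In this case the contribution of $Q=\rho I$ is exactly $A(\rho)$.

Hence $A(\rho)+\frac{\alpha'}2(\rho-\ln\rho-1)$ is a limit of pressures of Hamiltonians affine in $\sqrt\rho$. It is convex in $\sqrt\rho$ and lies between $\ln2$ and $\ln2+\gamma+C\sqrt\rho$. So $A$ attains its maximum at some $\rho_*>0$. For $\gamma=0$ we have $\rho_*\le C$, and we choose $\bar\rho$ above this bound.

Convexity gives $A'(\rho_*-)\le A'(\rho_*+)$. At a maximum, both derivatives must then vanish. Let $p_*$ be a minimizer in (\ref{low}) at $\rho_*$. The expression in braces, evaluated at $p_*$, is concave in $\rho$. It lies above $A$ and touches it at $\rho_*$, so it too is maximal there. The bounds (\ref{up}) and (\ref{low}) therefore meet:
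\begin{equation}\label{minimax}
P_H(\gamma)=\max_\rho A(\rho)=\min_p\Big\{S(p)+\frac{\gamma^2}2\chi(p)+\alpha'G(p)\Big\}.
\end{equation}

It follows that both $P_G(0)$ and $P_G^*$ tend to the Hopfield pressure at load $\alpha'$. By Lemma 3 and the continuity of $P_H$, part (a) is proved.

\section{Absence of a condensate}

By symmetry of the $g_i$, the fields $u(x_i)$ in (\ref{PG}) may be given independent random signs. Jensen's inequality over these signs, with $\ln\cosh t\le t^2/2$, gives $P_G(u)\le P_G(0)+|u|^2/2$. In view of (\ref{equiv}), this proves (b) for $\beta\le1$.

At low temperature we use the stiffness of the glass instead. For standard Gaussian $z$ one has $\E(\sqrt{\pi/2}\,z\,|\,{\rm sign}\,z)={\rm sign}\,z$. Since $\ln Z$ is convex in the fields, replacing them by $\gamma_iz_i$ with $\gamma_i=\sqrt{\pi/2}\,|u(x_i)|$ increases the pressure.

To apply (\ref{up}), round the $\gamma_i$ down to multiples of a small $t$, and set them to zero above $1/t$. This costs at most $t+tN^{-1}\sum\gamma_i^2$. Split each cell into $b$ groups of equal size, sorted by $\gamma_i$. Set the field to zero in the groups where it is not constant, at a cost $O(1/bt^3)$.

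The result is a model of the form (\ref{cov}), with $m,D,r$ replaced by $m/b,bD,br$ and $C_a$ by $I_b\otimes C_a$. Only finitely many such models occur. We let $c\to0$, $b\to\infty$ and $t\to0$, in that order. For every fixed path $p$, uniformly in $|u|\le2R$,
\begin{equation}\label{stiff}
P_G(u)\le S(p)+\alpha'G(p)+\frac\pi4\chi(p)|u|^2+o(1).
\end{equation}

It remains to find a nearly optimal $p$ with small $\chi$. Give one pattern of the Hopfield model a weight $\lambda$, with $1<\lambda<1+\sqrt{\alpha'}$. The largest eigenvalue of the coupling matrix still tends to the Marchenko--Pastur edge $(1+\sqrt{\alpha'})^2$ \cite{BaSi}.

The two coupling matrices have equal rank and interlacing spectra. By the Marchenko--Pastur law and convergence of both edges \cite{BaiS}, their ordered eigenvalues differ by $o(1)$ uniformly. Both are orthogonally invariant in law, so they can be given the same Haar eigenvectors. Their limiting pressures are therefore equal.

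For the reweighted pattern $z$ we have
\[
\frac{\beta\lambda}{2N}(z\cdot s)^2\ge\gamma z\cdot s-\frac{N\gamma^2}{2\beta\lambda}.
\]
Letting $\lambda$ increase to its limit gives
\begin{equation}\label{bbp}
P_H(\gamma)\le P_H(0)+\frac{\gamma^2}{2\beta(1+\sqrt{\alpha'})} .
\end{equation}
Let $p_\gamma$ be a minimizer in (\ref{minimax}) for $\gamma>0$. Since $S(p_\gamma)+\alpha'G(p_\gamma)\ge P_H(0)$, equation (\ref{bbp}) implies
\begin{equation}
\chi(p_\gamma)\le\frac1{\beta(1+\sqrt{\alpha'})},\qquad
S(p_\gamma)+\alpha'G(p_\gamma)\le P_H(0)+\frac{\gamma^2}{2\beta}.
\end{equation}
Insert $p_\gamma$ in (\ref{stiff}) and let $\gamma\to0$. The result is
\begin{equation}
P_G(u)-\frac{|u|^2}{2\beta}\le P_H(0)-\frac{|u|^2}{2\beta}\Big(1-\frac{\pi/2}{1+\sqrt{\alpha'}}\Big)+o(1).
\end{equation}
If $\alpha>(\pi/2-1)^2$, the bracket is positive for large $\ell$. Lemma 3 gives $\overline P\le P_H$, and (b) is proved.

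\section{Spin density waves at small load}

We return to the original model at fixed $c$. Choose $k\in{\cal K}$ that converges, as $L\to\infty$, to a vector with $k_1/\pi$ irrational. Then $k\cdot x$ becomes uniformly distributed modulo $2\pi$. Put $\psi(x)=\sqrt2\cos k\cdot x$.

Apply the Gibbs variational principle to independent spins with means ${\sf m}_x=\tanh b\psi(x)$. Let ${\sf s}$ be the entropy of one spin. Keeping only the modes $\pm k$ in the interaction gives
\[
P\ge\E_x{\sf s}({\sf m}_x)+\frac\beta2(1-c)J(0)+\frac\beta2(\E_x{\sf m}_x\psi)^2 .
\]
Now $J(0)\to\alpha$, $\beta y^2/2\ge by-b^2/2\beta$, and ${\sf s}({\sf m})+b{\sf m}\psi=\phi(b\psi)$. With $\vartheta$ a uniform angle,
\begin{equation}\label{sdw}
\underline P\ge\frac{\alpha\beta}2+\max_{b\ge0}\Big\{\E\phi(b\sqrt2\cos\vartheta)-\frac{b^2}{2\beta}\Big\}.
\end{equation}

For comparison, take $\zeta$ in (\ref{PH}) to be the point mass at $1-\sqrt\alpha$, and put $b^2=\alpha\beta\rho$. This gives
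\[
P_H\le\sup_b\Big\{\E\phi(bz)-\frac{b^2}{2\beta}+\frac{\sqrt\alpha}2(1+b^2)+\frac\alpha2\Big(1+\ln\frac{b^2}{\alpha\beta}\Big)\Big\},
\]
with $z$ standard Gaussian. Consequently
\begin{equation}\label{gw}
\limsup_{\alpha\to0}P_H\le\max_{b\ge0}\Big\{\E\phi(bz)-\frac{b^2}{2\beta}\Big\}.
\end{equation}
For $\beta>1$ this maximum is attained at some $b>0$. The variable $z^2$ has the law of $2\cos^2\vartheta$ times an independent exponential variable of mean one. Since $\phi(\sqrt t)$ is strictly concave, $\E\phi(bz)<\E\phi(b\sqrt2\cos\vartheta)$. So (\ref{sdw}) strictly exceeds (\ref{gw}), which is the first statement of (c).

For the second, $\phi(t)\ge|t|$ turns (\ref{sdw}) into $\underline P\ge\frac\beta2(\alpha+8/\pi^2)$. On the other hand, Ref.~\cite{Ali} shows that $P_H\le\ln2+\frac\beta2(\sqrt{2/\pi}+\sqrt\alpha)^2$. The first bound is larger at low temperature if $8/\pi^2-2/\pi>2\sqrt{2\alpha/\pi}$. This is the condition $\alpha<(4-\pi)^2/2\pi^3$, and the proof is complete.

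\section{Summary}

We have studied a magnet in fixed dimension $d\ge2$ whose only randomness is in the positions of its spins. In the long range limit of \cite{NvD}, its free energy is given by the Parisi-type formula (\ref{PH}) for $T\ge1$. For $\alpha>(\pi/2-1)^2$ this holds at every temperature. In the latter case the ground state energies also agree, since the entropy per spin is at most $\ln2$. For every load, the region of validity contains the glass temperature $1+\sqrt\alpha$ of \cite{AGS}.

The Gaussian theory can miss one thing, a condensed wave with non-Gaussian amplitudes. At large load the glass is too stiff to support it. At small load a plane wave beats the Gaussian solution at every $T<1$, so the threshold $T=1$ cannot be lowered uniformly in $\alpha$. Within this model, the number of modes per spin thus governs the competition raised in \cite{NvD}.

We have not determined the free energy in the remaining region $T<1$, $\alpha\le(\pi/2-1)^2$, nor the optimal shape of the wave there. The result concerns zero field and the limit $c\to0$; it does not establish a transition at fixed concentration. It also leaves out $d=1$, which was included in the prediction. There the couplings between neighboring spins remain of order one, and the number of spins within the interaction range stays bounded.

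\end{document}
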